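\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newcommand\RR{\mathbb{R}}
\newcommand\Sph{\mathbb{S}^{d-1}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\cI{\mathcal{I}}
\newcommand\cP{\mathcal{P}}
\newcommand\cH{\mathcal{H}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Id{Id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Equidistribution of phase shifts for generic potentials at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_h(E)$ be the scattering matrix of $h^2\Delta+V$, where $V\in C_c^\infty(\RR^d)$ and $d\ge2$. We prove that for generic $V$ the eigenvalues of $S_h(E)$ equidistribute as $h\to0$ at every energy $E>0$, including trapping and critical energies. In particular we prove the genericity conjecture of Gell-Redman, Hassell and Zelditch. We also find the limiting behaviour of the eigenvalues for every potential whose closed orbits have measure zero, with no hypothesis on the scattering map. Two examples show that equidistribution does not hold for all potentials. One of them shows that a published extension to arbitrary trapping needs a further hypothesis.
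\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $\Delta$ be the positive Laplacian on $\RR^d$, and let $V\in C_c^\infty(\RR^d)$ be real. We study the scattering matrix $S_h(E)$ of
\[
P=h^2\Delta+V
\]
at an energy $E>0$. It is a unitary operator on $L^2(\Sph)$ which differs from the identity by a trace class operator. We record its eigenvalues $e^{i\beta_{h,n}}$, the phase shifts, in the measure
\[
\la\mu_{h,E},f\ra=\big(2\pi h/\sqrt E\,\big)^{d-1}\sum_nf(e^{i\beta_{h,n}}).
\]
As in \cite{GHZ}, test functions lie in the space $C_w^0$ of those $f$ for which $f(z)/(z-1)$ extends continuously to $\mathbb S^1$. The supremum norm of this quotient is denoted by $\|f\|_w$.

Identify $\rho=(\omega,\eta)\in T^*\Sph$ with the oriented line $\eta+\RR\omega$, where $\eta\perp\omega$, and let $\Vol$ be the measure $d\rho=d\omega\,d\eta$. Write $\cI_K$ for the set of lines meeting $K\subset\RR^d$, and put $\cI=\cI_{\supp V}$. We say that the phase shifts \textbf{equidistribute} at $E$ if
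\begin{equation}\label{equi}
\lim_{h\to0}\la\mu_{h,E},f\ra=\frac{\Vol(\cI)}{2\pi}\int_0^{2\pi}f(e^{i\phi})\,d\phi\qquad\text{for all }f\in C_w^0.
\end{equation}
The \textbf{scattering map} $\kappa$ sends the incoming line of a trajectory of $p=|\xi|^2+V$ with energy $E$ to its outgoing line. Two conditions will appear.
\begin{itemize}
\item[(A)] The periodic points of $\kappa$ in $\cI$ have measure zero.
\item[(B)] The nonconstant closed orbits in $p^{-1}(E)$ have Liouville measure zero.
\end{itemize}
Gell-Redman, Hassell and Zelditch \cite{GHZ} proved \eqref{equi} at non-trapping energies which satisfy (A). They conjectured that (A) holds for generic potentials. Our main theorem proves the conjecture, at all energies simultaneously, and gives \eqref{equi} with no restriction on trapping.

\begin{theorem}\label{main}
Let $\Omega\subset\RR^d$ be a bounded open set with smooth boundary, and let $X$ be the Fr\'echet space of real smooth functions vanishing outside $\Omega$. There is a meagre and Haar null set $\mathcal N\subset X$ with the following property. For every $V\in X\setminus\mathcal N$ and every $E>0$, conditions {\rm(A)} and {\rm(B)} hold, $\Vol(\cI)=\Vol(\cI_\Omega)$, and the phase shifts equidistribute.

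In particular, if $0<\phi_0<\phi_1<2\pi$, the number $N_h(\phi_0,\phi_1)$ of $\beta_{h,n}$ in $[\phi_0,\phi_1]$ modulo $2\pi$ satisfies
\[
\lim_{h\to0}(2\pi h)^{d-1}N_h(\phi_0,\phi_1)=E^{(d-1)/2}\Vol(\cI_\Omega)\,\frac{\phi_1-\phi_0}{2\pi}.
\]
\end{theorem}

Haar null is meant in the sense of \cite{C}. Thus the good potentials are prevalent as well as residual.

The analytic part of Theorem \ref{main} is a formula that does not assume (A). We state it at $E=1$. To almost every periodic point $\rho$ of $\kappa$, with minimal period $n=n(\rho)$, we attach an action $\tau_n(\rho)$, a time delay $T_n(\rho)$ and a Maslov sign $\sigma(\rho)=\pm1$; see \eqref{tau} and Lemma \ref{sign}. Put
\[
\gamma_{h,s}(\rho)=\sigma(\rho)\exp\big(i\tau_n(\rho)/h+isT_n(\rho)\big).
\]
Let $\nu^\rho_{h,s}$ be the uniform probability measure on the $n$-th roots of $\gamma_{h,s}(\rho)$. If $\rho$ is not periodic, let $\nu^\rho_{h,s}=d\phi/2\pi$. Finally, set $\nu_{h,s}=\int_\cI\nu^\rho_{h,s}\,d\rho$.

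\begin{theorem}\label{formula}
Let $V\in C_c^\infty(\RR^d)$ be real and let $f\in C_w^0$.
\begin{enumerate}
\item[(i)] With no further assumption, $\int_{-1}^1|\la\mu_{h,1+sh}-\nu_{h,s},f\ra|\,ds\to0$ as $h\to0$.
\item[(ii)] If {\rm(B)} holds at $E=1$, then $\la\mu_{h,1}-\nu_{h,0},f\ra\to0$ as $h\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $E=1$ and $\mathcal F_k=\{\rho\in\cI:\kappa^k\rho=\rho\}$.
\begin{enumerate}
\item[(i)] Assume {\rm(B)}. The phase shifts equidistribute if and only if $\int_{\mathcal F_k}\gamma_{h,0}^{k/n(\rho)}d\rho\to0$ for every $k\ge1$. In particular, {\rm(A)} and {\rm(B)} together imply \eqref{equi}.
\item[(ii)] If $V\not\equiv0$ is non-trapping, then $\liminf h^{d-1}N_h(\phi_0,\phi_1)>0$ for all $0<\phi_0<\phi_1<2\pi$, whether or not {\rm(A)} holds.
\end{enumerate}
\end{corollary}

Neither (A) nor (B) can simply be dropped.

\begin{theorem}\label{examples}
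Let $E=1$.
\begin{enumerate}
\item[(a)] For each $d\ge2$ there are non-trapping potentials, arbitrarily small in $C^\infty$, for which every weak limit of $\mu_{h,1}$ on $\mathbb S^1\setminus\{1\}$ has an atom.
\item[(b)] Let $d=2$ and $A>0$. There is a smooth potential $V$, supported in the closed unit disc, such that $1$ is a regular value of $V$ and {\rm(A)} holds, but along a sequence $h_j\to0$ the operator $S_{h_j}(1)$ has at least $A/h_j$ eigenvalues within $1/j$ of $-1$.
\end{enumerate}
\end{theorem}

We do not know whether there is an example like (b) when $d\ge3$.

Equidistribution was first proved for central potentials in \cite{DGHH}. After \cite{GHZ}, convex obstacles were treated in \cite{GI}, and polynomially decaying potentials, which obey a different law, in \cite{GH}. The closest work to ours is Ingremeau's \cite{I1}. Its Theorem 1 states that at a regular energy (A) implies \eqref{equi}, whatever the trapped set. Theorem \ref{examples}(b) shows that this statement needs a further hypothesis, as we explain in Section \ref{comparison}. We use no result from \cite{I1}.

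The reduction to traces of powers comes from \cite{Z,GHZ}. The integral over fixed points appears in the appendix of \cite{GHZ}, and $\nu_{h,s}$ is analogous to the oscillating second term in Weyl's law \cite{SV}. Wave packets were applied to the scattering matrix in \cite{I2,GI}. Theorem \ref{formula}(i) is in the spirit of results for most frequencies, such as \cite{LSW}. The genericity argument perturbs jets of return maps, as in \cite{KT}.

Our way of handling trapping is to bound the variation of $S_h(E)$ in $E$, in trace norm, by the local density of states. Condition (B), which is that of Duistermaat and Guillemin \cite{DG}, then allows us to pass from an energy average to a single energy. No semiclassical resolvent estimate is needed.

\medskip
\noindent\textbf{Reduction to $E=1$:} Replacing $(h,V,E)$ by $(h/\sqrt E,V/E,1)$ changes neither $\mu_{h,E}$ nor the conditions (A) and (B). We therefore take $E=1$, except in Section \ref{generic}. Throughout, $B$ is an open ball $\{|x|<R\}$ containing $\supp V$, and $\chi$ is its indicator function.

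\section{Dynamics}

Let $\Phi^t$ be the flow of $\dot x=2\xi$, $\dot\xi=-\nabla V$, and let $\Phi_0^t$ be the flow of $p_0=|\xi|^2$. Writing $\xi=(1-V)^{1/2}\theta$ with $\theta\in\Sph$, the Liouville measure on $p^{-1}(1)$ is
\begin{equation}\label{liouville}
\tfrac12(1-V(x))^{(d-2)/2}\,dx\,d\theta,\qquad V(x)<1.
\end{equation}
Since $d\ge2$, it is finite over bounded sets, even when $1$ is a critical value of $V$.

For each line $\rho=(\omega,\eta)$ there is a trajectory with $x_\rho(t)=\eta+2t\omega$ for $t\ll0$. In the coordinates $(t,\rho)$ the Liouville measure is $dt\,d\rho$. Incoming points outside $B$ are not recurrent. By the Poincar\'e recurrence theorem, almost every $x_\rho$ therefore escapes:
\[
x_\rho(t)=\eta'+2(t-T(\rho))\omega'\quad\text{for }t\gg0,\qquad \kappa(\rho)=(\omega',\eta').
\]
So $\kappa$ is a symplectomorphism between open sets of full measure, and its iterates are defined almost everywhere. Put
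\begin{equation}\label{tau}
\tau(\rho)=\int_\RR x_\rho\cdot\nabla V(x_\rho)\,dt,\qquad \tau_k=\sum_{j=0}^{k-1}\tau\circ\kappa^j,\qquad T_k=\sum_{j=0}^{k-1}T\circ\kappa^j.
\end{equation}
If $\kappa^k\rho=\rho$, then $\tau_k(\rho)=-\oint x\cdot d\xi$. The loop here runs forward along each of the $k$ trajectories and backward along each outgoing line. It consists of characteristics of $p^{-1}(1)$ and $p_0^{-1}(1)$. By Stokes' theorem, $\tau_k$ is locally constant on any open set of fixed points of $\kappa^k$.

We will use the following consequence of the Lebesgue density theorem.
\begin{equation}\label{density}
\text{Smooth maps that agree on a set agree to infinite order at almost every point of it.}
\end{equation}

\section{Semiclassical scattering matrix}

Write $P_0=h^2\Delta$, $S(\lambda)=S_h(\lambda)$ and $R_\pm(\lambda)=(P-\lambda\mp i0)^{-1}$. We recall the stationary theory at fixed $h$ \cite{Y}. The spectral representation of $P_0$ is
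\[
\Gamma_0(\lambda)f(\theta)=2^{-1/2}\lambda^{(d-2)/4}(2\pi h)^{-d/2}\int e^{-i\sqrt\lambda\,\theta\cdot x/h}f(x)\,dx.
\]
For $\lambda>0$ the operators $\chi R_\pm(\lambda)\chi$ are norm continuous in $\lambda$ and in $V\in L^\infty(B)$. Put $\Gamma_\pm=\Gamma_0(\Id-VR_\pm)$. The spectrum of $P$ in $(0,\infty)$ is absolutely continuous, with spectral density $\Gamma_\pm^*\Gamma_\pm$. Hence, for compact intervals $J\subset(0,\infty)$,
\begin{equation}\label{HS}
\int_J\|\Gamma_\pm(\lambda)\chi\|_{HS}^2\,d\lambda=\Tr\big(\chi1_J(P)\chi\big).
\end{equation}
Let $W_\pm$ be the strong limits of $e^{itP/h}e^{-itP_0/h}$ as $t\to\pm\infty$. The operator $\mathbf S=W_+^*W_-$ is unitary and commutes with $P_0$. We have $\Gamma_0(\lambda)\mathbf S=S(\lambda)\Gamma_0(\lambda)$, where
\begin{equation}\label{stat}
S(\lambda)=\Id-2\pi i\,\Gamma_0(V-VR_+V)\Gamma_0^*=\Id-2\pi i\,\Gamma_+V\Gamma_0^*.
\end{equation}
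This is conjugate, by the antipodal map, to the scattering matrix of \cite{GHZ}. We write $\|\cdot\|_1$ for the trace norm.

\begin{proposition}\label{variation}
There is a constant $C$, independent of $h$, such that for all compact intervals $J\subset[\frac12,2]$,
\[
\int_J\|S'(\lambda)\|_1\,d\lambda\le C\Tr\big(\chi1_J(P)\chi\big).
\]
\end{proposition}

\begin{proof}
For two potentials, \eqref{stat} and the resolvent identity give
\[
S^{V_1}-S^{V}=-2\pi i\,\Gamma_+^{V}(V_1-V)(\Gamma_-^{V_1})^*.
\]
Take $V_1(x)=t^2V(tx)$. By dilation, $S^{V_1}(\lambda)=S^V(\lambda/t^2)$. Dividing by $t-1$ and letting $t\to1$ gives, in trace norm,
\[
S'(\lambda)=\frac{\pi i}{\lambda}\,\Gamma_+(2V+x\cdot\nabla V)\Gamma_-^*.
\]
This is a form of Lavine's time delay formula. Thus $\|S'\|_1\le C\|\Gamma_+\chi\|_{HS}\|\Gamma_-\chi\|_{HS}$. Now apply the Cauchy--Schwarz inequality and \eqref{HS}.
\end{proof}

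The right side is controlled by the next proposition, which is proved in the appendix.

\begin{proposition}\label{dos}
Let $\Pi_\varepsilon=1_{[1-\varepsilon h,1+\varepsilon h]}(P)$ and $D_h(\varepsilon)=h^{d-1}\Tr(\chi\Pi_\varepsilon\chi)$. Then $D_h(1)=O(1)$. If {\rm(B)} holds, then $\lim_{\varepsilon\to0}\limsup_{h\to0}D_h(\varepsilon)=0$.
\end{proposition}

For $z=(x,\xi)$ and $u$ in the Schwartz space $\mathcal S(\RR^d)$, define the wave packet
\[
\psi_z[u](x')=h^{-d/4}e^{i\xi\cdot(x'-x)/h}\,u\big((x'-x)/h^{1/2}\big).
\]
The following lemma is standard; see \cite{CR}.

\begin{lemma}\label{packet}
Uniformly for $z\in T^*\RR^d$, bounded $t$, and $u$ in a bounded subset of $\mathcal S$,
\[
e^{-itP/h}\psi_z[u]=e^{i\delta/h}\psi_{\Phi^tz}[u_h(t)],\qquad\delta=\int_0^t(\xi\cdot\dot x-p)\,dt'.
\]
Here $u_h(t)$ is bounded in $\mathcal S$, and $u_h(t)=M(t)u+O_{L^2}(h^{1/2})$. The operator $M(t)$ is the propagator of $\Delta+\frac12V''(x(t))y\cdot y$, which is the metaplectic lift of the path $D\Phi^t(z)$.
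\end{lemma}

\begin{proof}
Substitution gives $i\partial_tu_h=(\Delta+Q_h)u_h$, where
\[
Q_h(t,y)=h^{-1}\big(V(x+h^{1/2}y)-V(x)-h^{1/2}\nabla V(x)\cdot y\big),\qquad x=x(t).
\]
We have $|\nabla Q_h|\le C|y|$, and all higher derivatives are uniformly bounded. Commuting the operators $y^\alpha\partial^\beta$ through the equation and using Gronwall's inequality gives the bounds in $\mathcal S$. Since $Q_h=\frac12V''y\cdot y+O(h^{1/2}|y|^3)$, the last claim follows from Duhamel's formula.
\end{proof}

For $\rho=(\omega,\eta)$ we write $\psi_\rho$ for the packet centred at $(x,\xi)=(\eta,\omega)$.

\begin{lemma}\label{scatter}
If $\kappa^k\rho$ is defined, there is a metaplectic operator $M_k(\rho)$ such that, for $u\in\mathcal S$,
\[
e^{-iT_k(\rho)(P_0-1)/h}\,\mathbf S^k\psi_\rho[u]=e^{i\tau_k(\rho)/h}\psi_{\kappa^k\rho}[M_k(\rho)u]+O_{L^2}(h^{1/2}).
\]
\end{lemma}

\begin{proof}
The operators on the left are unitary and commute. It is therefore enough to treat $k=1$ and to set $M_k(\rho)=M_1(\kappa^{k-1}\rho)\cdots M_1(\rho)$.

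Choose $L\ge1$ so that $x_\rho(t)$ is at distance at least $c|t|$ from $B$ for $|t|\ge L$. Put
\[
\psi'=e^{iLP_0/h}e^{-2iLP/h}e^{iLP_0/h}\psi_\rho[u].
\]
By Lemma \ref{packet}, this is a packet whose profile is bounded in $\mathcal S$.

Up to an error $O(h^\infty)$, we may cut off the Fourier transform of any such profile $w$ to $|\zeta|\le h^{-1/4}$. Nonstationary phase then gives $e^{-it\Delta}w(y)=O(|y|^{-\infty})$ for $|y|\ge c|t|h^{-1/2}$ and $|t|\ge1$. So Cook's integrals $h^{-1}\int\|Ve^{-itP_0/h}(\cdot)\|\,dt$ are $O(h^\infty)$, over $t\le-L$ for $\psi_\rho[u]$ and over $t\ge L$ for $\psi'$. Thus, modulo $O(h^\infty)$,
\[
W_-\psi_\rho[u]=e^{-iLP/h}e^{iLP_0/h}\psi_\rho[u]=e^{iLP/h}e^{-iLP_0/h}\psi'=W_+\psi'.
\]
Hence $\mathbf S\psi_\rho[u]=\psi'+O(h^\infty)$.

By Lemma \ref{packet}, the packet $e^{-iT(P_0-1)/h}\psi'$ is centred at $\Phi_0^{T-L}\Phi^{2L}\Phi_0^{-L}(\eta,\omega)=(\eta',\omega')$. Its phase is $\int\xi\cdot dx$ along this broken path. As $x\cdot\xi=0$ at both ends, the phase equals $-\int x\cdot d\xi=\tau(\rho)$.
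\end{proof}

Off $\cI$ we have $\tau=T=0$ and $M_1=\Id$. Below, $\hat u$ is the unitary Fourier transform.

\begin{lemma}\label{sign}
For almost every periodic point $\rho=(\omega,\eta)$, of minimal period $n$, there is a sign $\sigma(\rho)=\pm1$ such that $\widehat{M_n(\rho)u}=\sigma(\rho)\hat u$ on $\omega^\perp$ for all $u\in\mathcal S$.
\end{lemma}

\begin{proof}
By \eqref{density} we may assume that $D\kappa^n(\rho)=\Id$. Take $\omega=e_1$, and write $(y_1,y',\zeta_1,\zeta')$ for the linear phase space coordinates. The operator $M_n$ lies over the derivative $G$ of a symplectic map which fixes $(\eta,\omega)$, commutes with the free flow, and induces $\kappa^n$ on lines. So $G$ fixes $\partial_{y_1}$ and induces the identity on $\{\zeta_1=0\}/\RR\partial_{y_1}$.

Every linear symplectic map with these two properties is the time one map of a Hamiltonian $\zeta_1\ell$, with $\ell$ linear in $(y',\zeta_1,\zeta')$. Hence $M_n=\pm\exp(-iD_{y_1}\ell(y',D))$. After Fourier transformation $\zeta_1$ is a parameter, and the exponential is the identity at $\zeta_1=0$.
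\end{proof}

\section{Trace formula}

For $k\ge1$ put
\[
m_k(h,s)=\la\nu_{h,s},z^k-1\ra=\int_{\mathcal F_k}\gamma_{h,s}^{k/n(\rho)}\,d\rho-\Vol(\cI).
\]

\begin{proposition}\label{trace}
For every $V$,
\begin{gather}
\sup_{|s|\le1}\|S(1+sh)-\Id\|_1=O(h^{1-d}),\label{tr1}\\
\int_{-1}^1\big|(2\pi h)^{d-1}\Tr\big(S(1+sh)^k-\Id\big)-m_k(h,s)\big|\,ds\to0.\label{tr2}
\end{gather}
If {\rm(B)} holds, then also
\begin{equation}\label{tr3}
(2\pi h)^{d-1}\Tr\big(S(1)^k-\Id\big)-m_k(h,0)\to0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Packets on the sphere.} Let $\theta'$ be the projection of $\theta\in\Sph$ to $\omega^\perp$. For a Schwartz function $w$ on $\omega^\perp$ put
\[
g_\rho[w](\theta)=h^{-(d-1)/4}(\theta\cdot\omega)_+^{1/2}\,e^{-i\eta\cdot\theta/h}\,w(\theta'/h^{1/2}).
\]
Fix a radial $v\in C_c^\infty(\RR^{d-1})$ of norm one, and let $g_\rho=g_\rho[v]$. This is a unit vector for small $h$. Plancherel's theorem in $\eta$, followed by integration in $\omega$, gives
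\begin{equation}\label{resolution}
(2\pi h)^{1-d}\int|g_\rho\ra\la g_\rho|\,d\rho=b_h\Id,\qquad b_h\to1.
\end{equation}
Direct computation shows that
\[
\Gamma_0(\lambda)\psi_\rho[u](\theta)=2^{-1/2}\lambda^{(d-2)/4}h^{-d/4}e^{-i\sqrt\lambda\,\eta\cdot\theta/h}\,\hat u\big((\sqrt\lambda\,\theta-\omega)/h^{1/2}\big).
\]
Rescaling $\theta'$ by $h^{1/2}$, we find that in $L^2(\Sph)$, uniformly for $|s|\le1$,
\begin{equation}\label{restrict}
h^{1/4}\Gamma_0(1+sh)\psi_\rho[u]=g_\rho\big[2^{-1/2}\hat u|_{\omega^\perp}\big]+o(1).
\end{equation}

\emph{Matrix elements.} Choose $u$ with $\hat u|_{\omega^\perp}=\sqrt2\,v$, and apply $h^{1/4}\Gamma_0(1+sh)$ to Lemma \ref{scatter}. The error $r$ in that lemma satisfies
\[
\int_{-1}^1\|h^{1/4}\Gamma_0(1+sh)r\|^2\,ds\le h^{-1/2}\|r\|^2=O(h^{1/2}).
\]
By \eqref{restrict}, therefore,
\[
\int_{-1}^1\big\|S(1+sh)^kg_\rho-e^{i\tau_k/h+isT_k}g_{\kappa^k\rho}[w]\big\|^2\,ds\to0,
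\]
where $w$ is the restriction of $2^{-1/2}\widehat{M_ku}$.

If $\kappa^k\rho\ne\rho$, then $\la g_{\kappa^k\rho}[w],g_\rho\ra\to0$. Indeed, either the two packets concentrate in different directions, or the Riemann--Lebesgue lemma applies. If $\kappa^k\rho=\rho$, then $M_k=M_n^{k/n}$, and Lemma \ref{sign} gives $w=\sigma^{k/n}v$. Thus, for almost every $\rho$,
\begin{equation}\label{pointwise}
\int_{-1}^1\big|\la S(1+sh)^kg_\rho,g_\rho\ra-1_{\{\kappa^k\rho=\rho\}}\gamma_{h,s}(\rho)^{k/n}\big|\,ds\to0.
\end{equation}
Off $\cI$, the term subtracted here equals $1$.

\emph{Large impact parameters.} For $|\eta|\ge4R$ and $\lambda=1+sh$, nonstationary phase in $\theta'/h^{1/2}$ gives
\[
\|V\Gamma_0(\lambda)^*g_\rho\|\le C_Nh^{-d}(h^{1/2}/|\eta|)^N\qquad\text{for all }N.
\]
By \eqref{HS} and Proposition \ref{dos}, $\int_{-1}^1\|\Gamma_+(1+sh)\chi\|^2ds=O(h^{-d})$. So \eqref{stat} yields
\begin{equation}\label{tail}
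\int_{-1}^1\int_{|\eta|\ge4R}\big\|(S(1+sh)-\Id)g_\rho\big\|\,d\rho\,ds=O(h^\infty).
\end{equation}
By unitarity, the same holds with $S^k$ in place of $S$.

\emph{Conclusion.} By \eqref{resolution},
\[
b_h(2\pi h)^{d-1}\Tr(S^k-\Id)=\int\la(S^k-\Id)g_\rho,g_\rho\ra\,d\rho.
\]
Now \eqref{tr2} follows from \eqref{tail}, \eqref{pointwise} and dominated convergence on $|\eta|\le4R$.

Likewise $b_h(2\pi h)^{d-1}\|S-\Id\|_1\le\int\|(S-\Id)g_\rho\|\,d\rho$, and the mean of this over $s$ is bounded. Proposition \ref{variation} gives
\begin{equation}\label{equicont}
h^{d-1}\|S(1+sh)^k-S(1)^k\|_1\le CkD_h(\varepsilon),\qquad|s|\le\varepsilon\le1.
\end{equation}
Taking $k=\varepsilon=1$ proves \eqref{tr1}.

Finally, $|m_k(h,s)-m_k(h,0)|\le\int_\cI|e^{isT_k}-1|\,d\rho$. This bound is independent of $h$ and tends to zero with $s$. Average over $|s|\le\varepsilon$ and use \eqref{tr2} and \eqref{equicont}. The upper limit of the modulus of \eqref{tr3} is then at most
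\[
Ck\limsup_{h\to0}D_h(\varepsilon)+\sup_{|s|\le\varepsilon}\int_\cI|e^{isT_k}-1|\,d\rho.
\]
Under (B), this tends to zero with $\varepsilon$.
\end{proof}

\section{Equidistribution}

\begin{proof}[Proof of Theorem \ref{formula}]
Proposition \ref{trace} proves both statements for $f=z^k-1$ with $k\ge1$. Complex conjugation gives them for $k\le-1$. These functions span the products of $z-1$ with trigonometric polynomials, which are dense in $C_w^0$. By \eqref{tr1},
\[
|\la\mu_{h,1+sh},f\ra|+|\la\nu_{h,s},f\ra|\le C\|f\|_w
\]
uniformly for small $h$ and $|s|\le1$. The theorem follows by approximation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows by testing on $z^k-1$ and using the same approximation.

For (ii), note that (B) holds, since there are no closed orbits. Take a closed arc inside $(\phi_0,\phi_1)$, of length at least $2\pi/n_0$. If $\rho$ is not periodic, or has period $n\ge n_0$, then $\nu^\rho_{h,0}$ gives this arc mass at least $1/(2n_0)$. So it suffices to show that such $\rho$ have positive measure.

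Suppose not. Then $\kappa^{n_0!}=\Id$ everywhere, so $\kappa$ is an isometry of some Riemannian metric on the connected manifold $T^*\Sph$. It is the identity on an open set, and hence $\kappa=\Id$. Therefore $\tau$ is constant, and so $\tau=0$.

We finish with the usual volume argument from boundary rigidity. Put $N=(1-V)_+^{1/2}$. By non-trapping, \eqref{liouville} and integration by parts,
\[
0=\int\tau\,d\rho=|\Sph|\int_B(N^d-1)\,dx.
\]
Each trajectory joins the endpoints of the chord that its incoming line cuts from $B$. Its length $\int2|\xi|\,dt$ in $B$ is thus at least the length of that chord. Integrating over $\rho$ gives $\int_BN^{d-1}\ge|B|$. So equality holds in H\"older's inequality, and $N\equiv1$. This contradicts $V\not\equiv0$.
\end{proof}

\section{Generic potentials}\label{generic}

We consider two kinds of \textbf{return map} $\cP=\cP_{V,E}$. Both are local symplectic maps of $\RR^{2d-2}$.
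\begin{enumerate}
\item An iterate $\kappa^k$, written in a Darboux chart. The \emph{path} of $\rho$ is the union of the $k$ trajectories involved.
\item A Poincar\'e map of a section $\{p=E,\ x_i=c,\ \pm\xi_i>0\}$ with $c\in\mathbb Q$, written in the coordinates $(x_j,\xi_j)_{j\ne i}$. It need not be the first return. The \emph{path} of $\rho$ is the orbit segment involved.
\end{enumerate}
The derivatives of $\cP$ in $\rho$ are $C^1$ functions of $(V,E,\rho)$. Let $W\in C_c^\infty(\Omega)$; in case (2) assume that $W$ vanishes near the endpoints of the path. Then
\begin{equation}\label{firstvar}
\partial_\varepsilon\cP_{V+\varepsilon W,E}\big|_{\varepsilon=0}=c_E\,D\cP\cdot H_w,\qquad w(\rho)=\int_{\text{path of }\rho}W\,dt.
\end{equation}
Here $H_w$ is the Hamilton field of $w$, and $c_E\neq0$ is a constant. To see this, use symplectic flow box coordinates $(t,p,\rho)$. To first order in $\varepsilon$, the velocity of $\rho$ is $\varepsilon$ times the Hamilton field of $W$ in the $\rho$ variables. Integrate in $t$, and use the chain rule for iterates.

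Call a fixed point $\rho_0$ of $\cP$ \textbf{flat} if both of the following hold.
\begin{itemize}
\item $\cP-\Id$ vanishes to infinite order at $\rho_0$.
\item The path of $\rho_0$ passes through some $x_0\in\Omega$ exactly once, and does so with nonzero velocity. In case (2), $x_0$ is not the endpoint.
\end{itemize}

\begin{lemma}\label{flat}
Suppose that at energy $E$ the periodic points of $\kappa$ in $\cI_\Omega$, or the nonconstant closed orbits, have positive measure. Then some return map has a flat fixed point.
\end{lemma}

\begin{proof}
Consider first $\kappa$. For some $k$, the points of minimal period $k$ in $\cI_\Omega$ have positive measure. By \eqref{density}, $\kappa^k-\Id$ vanishes to infinite order at almost all of them.

Let $\iota(\omega,\eta)=(-\omega,\eta)$. The time reversal of the trajectory of $\rho$ is the trajectory of $\iota\kappa\rho$. So the $j$-th trajectory of the path is the reversal of the $i$-th only if $\kappa^j\rho=\iota\kappa^{i+1}\rho$. One of these maps is symplectic and the other is antisymplectic. By \eqref{density} they agree only on a null set, which we discard for all $i,j$, including $i=j$.

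On a remaining path the velocity never vanishes. Two passages through the same point have equal speeds, and their velocities are neither equal nor opposite. They are therefore not parallel, so such crossings are isolated. By compactness there are finitely many in $\overline\Omega$. The path enters $\Omega$, so $x_0$ exists.

Now consider closed orbits. Each of them crosses one of the countably many sections. The returns to a section are described by countably many local maps. By \eqref{density}, at almost every periodic point of the section, the map which goes once around the orbit agrees with the identity to infinite order.

An orbit containing both $(x,\xi)$ and $(x,-\xi)$ meets $\{\xi=0,\ V=E,\ \nabla V\neq0\}$. Such orbits fill a set of dimension at most $d<2d-1$, which we discard. The remaining orbits have finitely many crossings, as above. They enter $\Omega$, because they are not straight lines.
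\end{proof}

\begin{lemma}\label{transversal}
Let $\mathcal N$ be the set of $V\in X$ for which some return map, at some energy $E>0$, has a flat fixed point. Then $\mathcal N$ is meagre and Haar null.
\end{lemma}

\begin{proof}
Let $\rho_0$ be flat for $(V_0,E_0)$, and suppose that its path is at $x_0$ at time $t_0$. The energy surface projects submersively to $\RR^d$ where $\xi\ne0$. So we can choose $v\in\RR^{2d-2}$ such that $(t,r)\mapsto x(t;\rho_0+rv)$ is an embedding near $(t_0,0)$.

Extend $(t,r)$ to coordinates near $x_0$. For $1\le j\le2d$, let $W_j$ be supported very near $x_0$ and equal to $r^jb(t)$ on this surface for small $r$, where $\int b\,dt=1$. Since $x_0$ is visited only once, the functions in \eqref{firstvar} satisfy $w_j(\rho_0+rv)=r^j$ for small $r$.

Let $\varpi$ be the symplectic form. Define $J=(J_1,\dots,J_{2d})$ near $(V_0,E_0,\rho_0)$ by
\[
J_i(V,E,\rho)=\partial_r^{\,i-1}\varpi\big(v,\ \cP_{V,E}(\rho+rv)-\rho-rv\big)\big|_{r=0}.
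\]
It vanishes at flat fixed points. At $(V_0,E_0)$ we have $D\cP(\rho_0+rv)=\Id+O(r^\infty)$. So \eqref{firstvar} gives
\[
\partial_{W_j}J_i(V_0,E_0,\rho_0)=\pm c_{E_0}\,j!\,\delta_{ij}.
\]
Choose a closed neighbourhood $U_1$ of $V_0$ and a compact neighbourhood $U_2$ of $(E_0,\rho_0)$ such that this matrix is invertible near $U_1\times U_2$. The set
\[
Z=\{V\in U_1:\ J(V,E,\rho)=0\text{ for some }(E,\rho)\in U_2\}
\]
is closed.

Let $L=\operatorname{span}(W_1,\dots,W_{2d})$. Over any translate of $L$, the zeros of $J$ lie in a $C^1$ manifold of dimension $\dim U_2=2d-1$. Thus $Z$ meets every translate of $L\cong\RR^{2d}$ in a Lebesgue null set. It follows that $Z$ is nowhere dense and Haar null.

For each $k$, the triples $(V,E,\rho)$ with $\rho$ flat form a separable metric space. The same is true for each section, if we include the return time among the data. So countably many sets $Z$ cover $\mathcal N$. Countable unions of Haar null sets are Haar null \cite{C}.
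\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V\notin\mathcal N$ and $E>0$. By Lemma \ref{flat}, (B) holds and the periodic points in $\cI_\Omega$ have measure zero. Lines in $\cI\setminus\cI_\Omega$ are tangent to $\partial\Omega$, so they form a null set. This gives (A). Lines in $\cI_\Omega\setminus\cI$ are fixed by $\kappa$, so they also form a null set. Corollary \ref{cor}(i) now gives \eqref{equi}. The formula for $N_h$ follows by squeezing the indicator of the arc between continuous functions.
\end{proof}

\section{Comparison of results with \cite{GHZ} and \cite{I1}}\label{comparison}

The first example shows that the theorem of \cite{GHZ} is false without (A).

\begin{proof}[Proof of Theorem \ref{examples}(a)]
We prescribe the deflection angle by the classical Abel inversion. Let $\Theta=(2\pi/n)\Theta_0$, where $\Theta_0\in C_c^\infty((0,1))$ equals $1$ on an interval. Put
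\[
g(\varrho)=\frac1\pi\int_\varrho^\infty\frac{\Theta(b)\,db}{\sqrt{b^2-\varrho^2}},\qquad|x|=\varrho e^{g(\varrho)},\qquad V(x)=1-e^{-2g(\varrho)}.
\]
The function $g$ is smooth in $\varrho^2$, vanishes for $\varrho\ge1$, and is $O(1/n)$ in $C^\infty$. For large $n$, then, $V$ is a small smooth potential. It is non-trapping, because $\frac d{dt}(x\cdot\xi)=2(1-V)-x\cdot\nabla V>0$.

Since $\varrho=|x|\sqrt{1-V}$, the deflection angle at impact parameter $b$ is
\[
\pi-2b\int_b^\infty\frac{(1/\varrho+g')\,d\varrho}{\sqrt{\varrho^2-b^2}}=-2b\int_b^\infty\frac{g'\,d\varrho}{\sqrt{\varrho^2-b^2}}=\Theta(b).
\]
So there is a connected open set $O$ of lines of minimal period $n$, and $\tau_n$ is constant on $O$. The sign $\sigma$ is constant on at least half of $O$. Hence $\nu_{h,0}$ has an atom of mass at least $\Vol(O)/2n$ in $\{\operatorname{Re}z\le0\}$, for every $h$. Now apply Theorem \ref{formula}(ii).
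\end{proof}

The proof in \cite{I1} uses the description of $S_h$ as a Fourier integral operator from \cite{A}. That description is established under a polynomial bound on the cut-off resolvent \cite[Assumption 1]{A}, which can fail when there is trapping. The potential in Theorem \ref{examples}(b) satisfies the hypotheses of \cite[Theorem 1]{I1}. The conclusion of that theorem would allow at most $(2+o(1))/h$ eigenvalues near $-1$, so it fails for $A>2$. On $\RR^d$, Corollary \ref{cor}(i) shows that adding (B) repairs the statement.

The example is a Maxwell fish-eye behind a barrier. Its trapped modes have angular momenta beyond the support of $V$, a feature also exploited in \cite{DJ}. We bring many of them into exact resonance at once. For this we use a quantitative form of Colin de Verdi\`ere's transversality on the round sphere \cite{CdV}.

\medskip
\noindent\textbf{The background potential:} Let $d=2$ and $r=|x|$, and fix a small $a>0$. Choose a smooth radial $V_0$, with $1$ as a regular value, such that
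\begin{gather*}
1-V_0=4(a^2+r^2)^{-2}\quad(r\le\tfrac12),\qquad r^2(1-V_0)\le64\quad(\tfrac14\le r\le1),\\
V_0=2e^{4-1/(1-r)}\quad(\tfrac34\le r<1),\qquad V_0=0\quad(r\ge1).
\end{gather*}
Trajectories coming from infinity stay in $r>\frac34$. Their deflection angle $\Theta(b)$ is continuous on $[0,1]$, with $\Theta(0)=\pi$ and $\Theta(1)=0$. It is real analytic on $(0,1)$. To see this, split the deflection integral at a radius between the turning point and $1$. The turning point is simple and lies where $V_0$ is analytic, so both parts are analytic in $b$.

Thus $\Theta(b)\in2\pi\mathbb Q$ for only countably many $b$. Therefore (A) holds for every potential that equals $V_0$ on $r\ge\frac14$.

Identify $\RR^2\cup\{\infty\}$ with the unit sphere by $r=a\tan(\theta/2)$. On $r\le\frac12$ the round metric is $a^2(1-V_0)\,dx^2$. The set $D_0=\{r\ge\frac14\}\cup\{\infty\}$ is a spherical cap of radius $\delta_0\in[7a,8a]$.

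Call $V=1-(1+W)(1-V_0)$ \textbf{admissible} if $|W|<\frac12$ and there are finitely many disjoint closed caps $D_0,D_1,\dots,D_n$, with radii $\delta_i$, such that:
\begin{itemize}
\item $\sum_{i\ge0}\delta_i<1/100$;
\item $W=\sum_{i\ge1}W_i$, where $W_i$ is smooth, is supported in the interior of $D_i$, and is invariant under rotations about the centre of $D_i$.
\end{itemize}
Put $k^2=l(l+1)$ and $h=h_l=1/(ak)$. On $r\le\frac12$, the equation $(P-1)u=0$ then reads
\[
\Delta_{\mathbb S^2}u=k^2(1+W)u.
\]

\begin{proposition}\label{tune}
Let $V$ be admissible. For large $l$ there are admissible potentials $V_l$, converging to $V$ in $C^\infty$, whose scattering matrices $S_{h_l}(1)$ have the eigenvalue $-1$ with multiplicity at least $l$.
\end{proposition}

\begin{proof}
The constants $c,C>0$ below depend on $V$ but not on $l$, and $l$ is large.

\emph{Step 1: the caps.} Use polar coordinates $(\theta,\varphi)$ about the centre of $D_i$, and let $t=\log\tan(\theta/2)$. The mode $e^{im\varphi}$ solves $y''=(m^2-q(t))y$. For the round sphere, $q=q^0=k^2\sin^2\theta$. For $V$ we have $q=(1+W)q^0$ if $i\ge1$, and $q=h^{-2}r^2(1-V_0)$ if $i=0$. In all cases $q\le2\delta_i^2k^2$, where for $i=0$ we consider only $r\le1$.

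Call $m$ \emph{high} if $|m|\ge12\delta_il$, and \emph{low} otherwise. There are at most $K=\sum_i(24\delta_il+1)$ low modes altogether. For high modes, $q\le m^2/2$.

For high $m$, let $y^0$ be the round solution that is regular at the centre. If $i\ge1$, let $y$ be the regular solution for $V$. If $i=0$, let $y$ be the solution for $V$ that equals the Bessel function $Y_{|m|}(r/h)$ on $r\ge1$. Recall that $Y_\nu<0<Y_\nu'$ on $(0,\nu]$, and note that $1/h\le|m|$ and that $t$ decreases with $r$.

The logarithmic derivatives $\alpha=y'/y$ and $\alpha^0=(y^0)'/y^0$ solve the Riccati equation $\alpha'=m^2-q-\alpha^2$, with $q^0$ in place of $q$ for $\alpha^0$. It follows that $\alpha>0$ and $\alpha^0\ge|m|/2$.

On a collar of $\partial D_i$, independent of $l$, we have $q=q^0\ge0$. There $\alpha'\le m^2-\alpha^2$, and similarly for $\alpha^0$. So both are $O(|m|)$ in the middle of the collar. Also $(\alpha-\alpha^0)'=-(\alpha+\alpha^0)(\alpha-\alpha^0)$ on the collar. The boundary values therefore satisfy $|\alpha_{im}-\alpha^0_{im}|\le e^{-cl}$.

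Let $u_{im}$ be the Fourier coefficients of $u|_{\partial D_i}$. Define a real symmetric operator $F:H^1(\mathbb S^2)\to H^{-1}(\mathbb S^2)$ by
\[
\la Fu,v\ra=2\pi\sum_i\sum_{m\text{ high}}(\alpha_{im}-\alpha^0_{im})\,u_{im}\overline{v_{im}}.
\]
After decreasing $c$, we have $\|F\|\le e^{-cl}$.

\emph{Step 2: harmonics that avoid the caps.} Let $\cH_l$ be the space of spherical harmonics of degree $l$. Let $U\subset\cH_l$ consist of those with no low mode about any of the centres. Its codimension is at most $K$, and it is invariant under complex conjugation.

The Legendre polynomials $\mathsf P_l$ satisfy $|\mathsf P_l^{(m)}|\le\mathsf P_l^{(m)}(1)$ on $[-1,1]$. This gives the bound $Cl^{1/2}(el\theta/|m|)^{|m|}$ for the normalized harmonic of order $m$. Hence each $u\in U$ satisfies $|u|\le e^{-cl}\|u\|$ on the concentric caps of radii $2\delta_i$.

\emph{Step 3: prescribing a matrix.} Let $\Pi_l$ and $\Pi_U$ be the orthogonal projections to $\cH_l$ and $U$. Consider the map $w\mapsto\Pi_lw\Pi_l$ on real functions in $\bigoplus_{j=0}^l\cH_{2j}$. By the Funk--Hecke formula, the images of the summands are orthogonal in the Hilbert--Schmidt inner product. For $w\in\cH_{2j}$,
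\[
\|\Pi_lw\Pi_l\|_{HS}^2=\frac{(2l+1)^2}{8\pi}\,\|w\|^2\int_{-1}^1\mathsf P_l^2\,\mathsf P_{2j}.
\]
By Adams' formula, with $A_j=4^{-j}\binom{2j}j$,
\[
\int_{-1}^1\mathsf P_l^2\,\mathsf P_{2j}=\frac2{2l+2j+1}\,\frac{A_j^2A_{l-j}}{A_{l+j}}\ge cl^{-5/2}.
\]
The domain has dimension $(l+1)(2l+1)$, which is the dimension of the space of real symmetric operators on $\cH_l$. So the map is bijective, with polynomially bounded inverse. Thus for each real symmetric $M$ on $U$ there is a real $w_M$, linear in $M$, with
\[
k^2\Pi_Uw_M\Pi_U=M,\qquad\|w_M\|_{C^1}\le l^C\|M\|.
\]

We now replace $w_M$ by a sum of very small bumps. Let $\delta=l^{-C_1}$, with $C_1$ large. Take a maximal $\delta$-separated set $\{x_b\}\subset\mathbb S^2$, with Voronoi cells $Q_b$. Keep only the points at distance more than $\delta$ from all the $D_i$. The caps of radius $\delta^3$ about these points are disjoint, and their radii sum to $O(\delta)$. In each one place a rotation invariant bump $\phi_b$ of integral one, and put
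\[
W_M=\sum_bw_M(x_b)\,|Q_b|\,\phi_b.
\]
For unit vectors $u,v\in U$, the $C^1$ norm of $w_Mu\bar v$ is at most $l^C\|M\|$, with $C$ independent of $C_1$. The omitted cells lie in the doubled caps, where Step 2 applies. Hence, for $C_1$ large enough,
\begin{equation}\label{WM}
\|k^2\Pi_UW_M\Pi_U-M\|\le\tfrac12\|M\|,\qquad\|W_M\|_{C^j}\le l^{C_j'}\|M\|\quad\text{for all }j.
\end{equation}

\emph{Step 4: exact degeneracy.} Let $L=\Delta_{\mathbb S^2}-k^2+\Pi_l-\Pi_U$ and $Q=\Id-\Pi_U$. The kernel of $L$ is $U$. On the range of $Q$, its inverse has norm $O(l^2)$ from $H^{-1}$ to $H^1$.

Let $G_M=F-k^2W_M$, and assume that $\|M\|\le\varepsilon:=e^{-cl/2}$. Then $\|G_M\|\le l^C\varepsilon$. So the Schur complement
\[
\Sigma(M)=\Pi_UG_M\Pi_U-\Pi_UG_MQ\big(Q(L+G_M)Q\big)^{-1}QG_M\Pi_U
\]
is well defined, real symmetric, and continuous in $M$. By \eqref{WM},
\[
\|M+\Sigma(M)\|\le\varepsilon/2+l^C\varepsilon^2\le\varepsilon.
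\]
Brouwer's theorem, applied to $M\mapsto M+\Sigma(M)$, gives an $M$ with $\Sigma(M)=0$. For this $M$,
\[
\dim\ker(L+G_M)=\dim U\ge2l+1-K.
\]
Put $V_l=1-(1+W+W_M)(1-V_0)$. It is admissible, and $V_l\to V$ in $C^\infty$ by \eqref{WM}.

\emph{Step 5: eigenvectors of the scattering matrix.} On $\ker(L+G_M)$ impose $(\Pi_l-\Pi_U)u=0$. Then $u$ solves the round equation in the interior of each $D_i$. Require also that all its low modes vanish there. These are at most $2K$ linear conditions in total. They leave a space of dimension at least $2l+1-3K\ge l$.

For $u$ in this space, replace each mode in each $D_i$ by the multiple of $y$ that has the same boundary value. In the weak form of the equation, the interior of $D_i$ contributed $2\pi\sum_m\alpha^0_{im}u_{im}\overline{v_{im}}$. The operator $F$ changes $\alpha^0_{im}$ to $\alpha_{im}$. Therefore the new function $\tilde u$ solves
\[
(h^2\Delta+V_l-1)\tilde u=0\quad\text{on }\RR^2,\qquad\tilde u=\sum_mc_mY_{|m|}(r/h)e^{im\varphi}\quad\text{for }r>1.
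\]
The numbers $c_mY_{|m|}(1/h)$ are bounded, so the $c_m$ decay faster than any exponential.

We have $2iY_m=H_m^{(1)}-H_m^{(2)}$, whereas the free solution is $2J_m=H_m^{(1)}+H_m^{(2)}$. So the incoming data $\phi$ of $\tilde u$ satisfy $S_h(1)\phi=-\phi$. If $\phi=0$, then $\tilde u=0$ by unique continuation. In that case $u$ vanishes outside the caps and on their boundaries, and hence $u=0$. The eigenspace thus has dimension at least $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
Take $a\le1/(2A)$, so that $l\ge A/h_l$. Starting from $V_0$, apply Proposition \ref{tune} repeatedly. This gives admissible potentials $V^{(j)}$ and parameters $h_j\to0$.

At fixed $h$, the scattering matrix is norm continuous in $V\in L^\infty(B)$. We can therefore make the successive changes so small that two things hold. First, $V^{(j)}$ converges in $C^\infty$ to a potential $V$. Second, for each $j$ the matrices $S_{h_j}(1)$ of $V$ and of $V^{(j)}$ differ by less than $1/j$ in norm.

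By the spectral theorem, $S_{h_j}(1)$ for $V$ has at least $A/h_j$ eigenvalues within $1/j$ of $-1$. Finally, $V=V_0$ for $r\ge\frac14$ and $V<1$ for $r\le\frac14$. So $1$ is a regular value of $V$, and (A) holds.
\end{proof}

\section{Appendix: The local density of states}

We prove Proposition \ref{dos}. At noncritical energies, bounds of this kind are classical \cite{DG,PR}. The argument below also covers arbitrarily degenerate critical energies, and it uses $d\ge2$.

Fix $u\in C_c^\infty(\{|y|<1\})$ of norm one, and let $B'=\{|x|<R+1\}$. The operator $(2\pi h)^{-d}\int_{B'\times\RR^d}|\psi_z[u]\ra\la\psi_z[u]|\,dz$ is multiplication by a function which is at least $\chi$. Hence
\begin{equation}\label{app1}
D_h(\varepsilon)\le Ch^{-1}\int_{B'\times\RR^d}\|\Pi_\varepsilon\psi_z[u]\|^2\,dz.
\end{equation}

\emph{A uniform bound.} Put $\Lambda=h^{1/2}(|\xi|+|\nabla V(x)|)+h$. The field $H_p$ is globally Lipschitz. So there is a $t_0>0$ such that $|\Phi^tz-z|\ge\frac12|t||H_p(z)|$ for $|t|\le t_0$ and all $z$. For $w$ in a bounded subset of $\mathcal S$ and for bounded $t$, Lemma \ref{packet} gives
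\begin{equation}\label{app2}
|\la e^{-itP/h}\psi_z[w],\psi_z[w]\ra|\le C\big\la h^{-1/2}|\Phi^tz-z|\big\ra^{-2}.
\end{equation}
When $|t|\le t_0$, the right side is at most $C\la t\Lambda/h\ra^{-2}$.

Majorize $1_{[-1,1]}$ by a Schwartz function whose Fourier transform is supported in $[-t_0,t_0]$. The spectral theorem then gives
\begin{equation}\label{app3}
\|\Pi_\varepsilon\psi\|^2\le C\varepsilon\int_{|t|\le t_0/\varepsilon}|\la e^{-itP/h}\psi,\psi\ra|\,dt.
\end{equation}
In particular, $\|\Pi_1\psi_z[w]\|^2\le Ch/\Lambda$.

The operator $P-p(z)$ acts on the profile of $\psi_z$ as
\[
-2ih^{1/2}\xi\cdot\nabla+h\Delta+V(x+h^{1/2}y)-V(x).
\]
This is $\Lambda$ times an operator that is uniformly continuous on $\mathcal S$. Applying the last bound to $(P-p(z))^N\psi_z[u]$, and using $\Lambda\ge h$, we obtain
\begin{equation}\label{app4}
\|\Pi_1\psi_z[u]\|^2\le C_N\frac h\Lambda\Big\la\frac{p(z)-1}\Lambda\Big\ra^{-N}\qquad\text{for all }N.
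\end{equation}

Let $a=1-V(x)$ and $\Lambda_0=h^{1/2}(|a|^{1/2}+|\nabla V(x)|)+h$. Write $\xi=(a+\Lambda_0r)^{1/2}\theta$, with $r>-a/\Lambda_0$ and $\theta\in\Sph$. Then $|\Lambda-\Lambda_0|\le(h\Lambda_0|r|)^{1/2}$, and so
\[
\Lambda\le\Lambda_0(1+|r|^{1/2}),\qquad\Lambda_0\le\Lambda(2+|r|).
\]
Also $p-1=\Lambda_0r$, and $d\xi=\frac12|\xi|^{d-2}\Lambda_0\,dr\,d\theta$ with $|\xi|^{d-2}\le C\la r\ra^d$. So \eqref{app1} becomes
\[
D_h(\varepsilon)\le C\int_{B'\times\Sph\times\RR}\la r\ra^dI_{h,\varepsilon}\,dx\,d\theta\,dr,\qquad I_{h,\varepsilon}=1_{\{r>-a/\Lambda_0\}}\,\frac{\Lambda_0}h\,\|\Pi_\varepsilon\psi_z[u]\|^2.
\]
By \eqref{app4}, $I_{h,\varepsilon}\le C_N\la r\ra^{1-N/2}$ for $\varepsilon\le1$. This proves $D_h(1)=O(1)$.

\emph{The limit under {\rm(B)}.} By the bound just proved and Fatou's lemma, it suffices to show that $\lim_{\varepsilon\to0}\limsup_{h\to0}I_{h,\varepsilon}=0$ for almost every $(x,\theta,r)$. There are three cases.

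If $a<0$, then $I_{h,\varepsilon}=0$ for small $h$.

If $a>0$, then $z\to z_0=(x,a^{1/2}\theta)$ and $\Lambda/\Lambda_0\to1$. By (B) and \eqref{liouville}, we may assume that the orbit of $z_0$ is not closed. Then \eqref{app2} is $O(h)$ for $t_0\le|t|\le t_0/\varepsilon$, while $\Lambda_0/h=O(h^{-1/2})$. So in the limit only $|t|\le t_0$ contributes to \eqref{app3}, and $\limsup_hI_{h,\varepsilon}\le C\varepsilon$.

If $a=0$, then by \eqref{density} we may assume that $\nabla V(x)=0$ and $V''(x)=0$. Now $\Lambda_0=h$, and $\psi_z[u]=\psi_{(x,0)}[u_1]$ with $u_1=e^{i\sqrt r\,\theta\cdot y}u$. Lemma \ref{packet} at the equilibrium $(x,0)$, together with \eqref{app3}, gives
\[
\limsup_{h\to0}I_{h,\varepsilon}\le C\varepsilon\int_{|t|\le t_0/\varepsilon}|\la e^{-it\Delta}u_1,u_1\ra|\,dt.
\]
The integrand tends to zero as $|t|\to\infty$, so the right side tends to zero with $\varepsilon$. \qed

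\begin{thebibliography}{99}
\bibitem{A} I. Alexandrova, \emph{Structure of the semi-classical amplitude for general scattering relations}, Comm. Partial Differential Equations 30 (2005); arXiv:math/0407502.
\bibitem{C} J. P. R. Christensen, \emph{On sets of Haar measure zero in abelian Polish groups}, Israel J. Math. 13 (1972).
\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Sur une hypoth\`ese de transversalit\'e d'Arnold}, Comment. Math. Helv. 63 (1988).
\bibitem{CR} M. Combescure and D. Robert, \emph{Coherent States and Applications in Mathematical Physics}, Springer, 2012.
\bibitem{DGHH} K. Datchev, J. Gell-Redman, A. Hassell and P. Humphries, \emph{Approximation and equidistribution of phase shifts: spherical symmetry}, Comm. Math. Phys. 326 (2014).
\bibitem{DJ} K. Datchev and L. Jin, \emph{Exponential lower resolvent bounds far away from trapped sets}, J. Spectr. Theory 10 (2020), 617--649.
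\bibitem{DG} J. J. Duistermaat and V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975), 39--79.
\bibitem{GH} J. Gell-Redman and A. Hassell, \emph{The distribution of phase shifts for semiclassical potentials with polynomial decay}, arXiv:1509.03468.
\bibitem{GHZ} J. Gell-Redman, A. Hassell and S. Zelditch, \emph{Equidistribution of phase shifts in semiclassical potential scattering}, J. London Math. Soc. 91 (2015), 159--179.
\bibitem{GI} J. Gell-Redman and M. Ingremeau, \emph{Equidistribution of phase shifts in obstacle scattering}, arXiv:1704.00966.
\bibitem{I1} M. Ingremeau, \emph{Equidistribution of phase shifts in trapped scattering}, J. Spectr. Theory 8 (2018), 1199--1220. Numbering refers to arXiv:1602.00141.
\bibitem{I2} M. Ingremeau, \emph{The semi-classical scattering matrix from the point of view of Gaussian states}, arXiv:1612.06783.
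\bibitem{KT} W. Klingenberg and F. Takens, \emph{Generic properties of geodesic flows}, Math. Ann. 197 (1972).
\bibitem{LSW} D. Lafontaine, E. A. Spence and J. Wunsch, \emph{For most frequencies, strong trapping has a weak effect in frequency-domain scattering}, Comm. Pure Appl. Math. 74 (2021).
\bibitem{PR} V. Petkov and D. Robert, \emph{Asymptotique semi-classique du spectre d'hamiltoniens quantiques et trajectoires classiques p\'eriodiques}, Comm. Partial Differential Equations 10 (1985).
\bibitem{SV} Yu. Safarov and D. Vassiliev, \emph{The Asymptotic Distribution of Eigenvalues of Partial Differential Operators}, Amer. Math. Soc., 1997.
\bibitem{Y} D. R. Yafaev, \emph{Mathematical Scattering Theory: Analytic Theory}, Amer. Math. Soc., 2010.
\bibitem{Z} S. Zelditch, \emph{Index and dynamics of quantized contact transformations}, Ann. Inst. Fourier 47 (1997).
\end{thebibliography}

\end{document}
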